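# Latin transversals in arbitrary groups: the noncommutative Dasgupta–Károlyi–Serra–Szegedy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any group, finite or infinite, with no nonidentity element of order at most $k$. We prove that for every $k$-set $A\subseteq G$ and every sequence $b_1,\dots,b_k\in G$, the set $A$ can be ordered so that the products $a_ib_i$ are distinct. We also determine all exceptions when $k$ equals the least order of a nonidentity element. This extends the recent theorem of Hao and Ning from finite abelian groups to all groups. It also settles the case of Snevily's conjecture for nonabelian groups that was raised by Kós, Mészáros and Rónyai.

## 1. Introduction

Let $A$ be a $k$-element subset of a group $G$, and let $\mathbf b=(b_1,\dots,b_k)$ be a sequence in $G$, with repetitions allowed. A *Latin ordering* for $(A,\mathbf b)$ is an ordering $a_1,\dots,a_k$ of $A$ such that $a_1b_1,\dots,a_kb_k$ are pairwise distinct. When the $b_i$ are distinct, this is a Latin transversal of a $k\times k$ subarray of the multiplication table.

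Write $p(G)$ for the least order of a nontrivial finite subgroup of $G$, with $p(G)=\infty$ if there is none. For a nontrivial finite group, $p(G)$ is the least prime divisor of $|G|$.

### Previous results

M. Hall [7] treated the case in which $A$ is a whole finite abelian group. Snevily [13] conjectured that a Latin ordering exists whenever $G$ is abelian of odd order and the $b_i$ are distinct. This was proved by Alon [2] for prime order, by Dasgupta, Károlyi, Serra and Szegedy [4] for cyclic groups, and by Arsovski [3] in general.

Alon's theorem allows repeated $b_i$ when $k<|G|$. The authors of [4] conjectured that repetitions can be allowed in every finite abelian group when $k<p(G)$. They proved this for cyclic and elementary abelian $p$-groups. After work of Gao and Wang [6], Feng, Sun and Xiang [5] proved it for all abelian $p$-groups. Hao and Ning [9] proved it for all finite abelian groups in December 2026.

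Less is known without commutativity. Müyesser and Pokrovskiy [12] treat subarrays that occupy almost all of the multiplication table of a large finite group. Kós, Mészáros and Rónyai [10, §5] sought to prove Snevily's statement for all finite groups of odd order when $k\le p(G)$. They reduced it to a conjecture over $\mathbb F_p$, which they left open.

### New results

**Theorem 1.** *Let $G$ be any group and put $p=p(G)$. Let $A\subseteq G$ be a finite set of size $k\le p$, and let $b_1,\dots,b_k\in G$. Then $(A,\mathbf b)$ has no Latin ordering if and only if $k=p$ and there are a subgroup $H$ of order $p$ and elements $x,y\in G$ such that*
$$
A=xH,\qquad b_1,\dots,b_p\in Hy,\qquad \prod_{i=1}^p(b_iy^{-1})\ne1. \tag{1}
$$

**Corollary 2.**

(a) *The Dasgupta–Károlyi–Serra–Szegedy statement holds in every group: if $k<p(G)$, a Latin ordering exists.*

(b) *If $G$ has no element of order two and $k\le p(G)$, then every $k\times k$ subarray of its multiplication table has a Latin transversal.*

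Part (a) is immediate. Its bound is sharp in every group with $p(G)<\infty$, by (1). For (b), if the $b_i$ in (1) were distinct, the $b_iy^{-1}$ would run through a cyclic group of odd order, and their product would be $1$. Part (b) settles the problem of Kós, Mészáros and Rónyai. We neither use nor prove their auxiliary conjecture.

We also obtain a result with no restriction on $k$ or on torsion. Call a subset of $G$ *sparse* if it contains at most $(|H|+1)/2$ elements of each coset of each finite subgroup $H$. Every left coset is a right coset of a conjugate subgroup, so the side does not matter, and sparseness is preserved by inversion.

**Theorem 3.** *In any group, if $A$ and $\{b_1,\dots,b_k\}$ are sparse, then $(A,\mathbf b)$ has a Latin ordering.*

### Method

The arithmetic step resembles the method of Szegedy [14, §§4–5]. A covering by cosets forces a product of differences of characters to vanish. One then compares character coefficients and uses divisibility in the cyclotomic integers. In Section 2 this gives a list form of Alon's theorem. That lemma is not new: it follows from the proofs in [2] and [4]. The new work makes it applicable in a group that may have no nontrivial linear characters.

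Section 3 shows that one subgroup of prime order, not necessarily normal, suffices if it contains enough of $A$ and $\mathbf b$. Section 4 shows that a Latin ordering exists whenever all subarrays satisfy the Cauchy–Davenport inequality. Section 5 shows that a failure of this inequality produces the subgroup needed in Section 3.

## 2. A family of cosets that cannot cover

**Lemma 4.** *Let $H$ be a group of prime order $q$, and let $0\le m<q$. Let $u_1,\dots,u_m\in H$, and let $Y_1,\dots,Y_m\subseteq H$ each have at least $m$ elements. Then there are pairwise distinct $y_i\in Y_i$ such that the products $u_iy_i$ are pairwise distinct.*

*Proof.* We may assume that $m\ge1$, that every $|Y_i|=m$, and that $H=\langle\zeta\rangle\subset\mathbb C^\times$ with $\zeta=e^{2\pi\sqrt{-1}/q}$. If the conclusion fails, then $H^m$ is covered by the cosets
$$
\{X_i=X_j\},\qquad \{u_iX_i=u_jX_j\}\quad(i<j),\qquad \{X_i=w\}\quad(w\in H\setminus Y_i).
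$$
So the polynomial
$$
F=\prod_{i<j}(X_j-X_i)(u_jX_j-u_iX_i)\ \prod_{i=1}^m\ \prod_{w\in H\setminus Y_i}(X_i-w)
$$
vanishes on $H^m$. The characters of $H^m$ are the monomials with exponents taken modulo $q$. They are linearly independent, so every character has coefficient zero in $F$.

Consider the character $(X_1\cdots X_m)^{q-1}$. We have
$$
\deg F=m(m-1)+m(q-m)=m(q-1).
$$
Hence the only monomial of $F$ that can represent this character is $(X_1\cdots X_m)^{q-1}$ itself. It has top degree, so its coefficient equals the coefficient of $(X_1\cdots X_m)^{m-1}$ in
$$
\prod_{i<j}(X_j-X_i)\prod_{i<j}(u_jX_j-u_iX_i).
$$
Expanding the two Vandermonde determinants, as in [4], shows that this coefficient is
$$
(-1)^{\binom m2}\sum_{\sigma\in S_m}\prod_{i=1}^m u_i^{\sigma(i)-1}.
$$
Its image in $\mathbb Z[\zeta]/(1-\zeta)\cong\mathbb F_q$ is $\pm m!$. This is nonzero because $m<q$, a contradiction. ∎

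## 3. Configurations concentrated on a subgroup

**Proposition 5.** *Let $G$ have no element of order two, and let $H\le G$ have prime order $q\ge k$. Put*
$$
\alpha=|A\cap H|,\qquad \beta=|\{b_1,\dots,b_k\}\cap H|.
$$
*Suppose that $\alpha,\beta\ge1$ and $\alpha+\beta\ge k$. If $k=q$, suppose also that $A\cup\{b_1,\dots,b_k\}\not\subseteq H$. Then $(A,\mathbf b)$ has a Latin ordering.*

*Proof.* Put
$$
A_0=A\cap H,\quad A_1=A\setminus H,\quad I_0=\{i:b_i\in H\},\quad I_1=\{i:b_i\notin H\}.
$$
Choose $J\subseteq I_0$ of size $\beta$ such that the $b_j$ with $j\in J$ are distinct. The hypothesis gives
$$
|A_1|=k-\alpha\le\beta,\qquad |I_1|\le k-\beta\le\alpha. \tag{2}
$$
Since $\alpha,\beta\ge1$, both $|A_1|$ and $|I_1|$ are less than $q$.

A *partial matching* is a set of pairs $(a,i)\in A\times\{1,\dots,k\}$ with distinct elements $a$, distinct indices $i$ and distinct products $ab_i$. We build one of size $k$.

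**Step 1: match outside $H$.** Choose an inclusion-maximal partial matching in $A_1\times I_1$ all of whose products lie outside $H$. Let $Z$ be its set of products and put $r=|Z|$. Let $A_2\subseteq A_1$ and $I_2\subseteq I_1$ be the unmatched parts. By (2),
$$
|A_2|\le\beta-r,\qquad |I_2|\le\alpha-r. \tag{3}
$$
By maximality,
$$
ab_i\in H\cup Z\qquad\text{for all }a\in A_2,\ i\in I_2. \tag{4}
$$

**Step 2: match $A_2$ into $J$.** Process the left cosets of $H$ that meet $A_2$, one at a time. Suppose that $A_2\cap gH=\{gu_1,\dots,gu_m\}$. Then $m\le|A_1|<q$. By (3), the number of unused indices in $J$ is at least
$$
\beta-(|A_2|-m)\ge r+m.
$$
Therefore each list
$$
Y_t=\{b_j: j\in J\text{ is unused and }gu_tb_j\notin Z\}
$$
has at least $m$ elements. Lemma 4 matches $gu_1,\dots,gu_m$ to unused indices, with distinct products in $gH\setminus Z$.

Different left cosets give different products. Thus we have extended the partial matching to all of $A_2$. The set $Z'$ of products added in this step is disjoint from $H\cup Z$.

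**Claim.** *For every $i\in I_2$, the right coset $R=Hb_i$ contains at most $r$ elements of $Z\cup Z'$.*

Let $a\in A_2$ be an element whose product in Step 2 lies in $R$. Then $ah=h'b_i$ for some $h,h'\in H$. We show that $ab_i\in Z\setminus R$.

Suppose that $ab_i\in H$, and put $w=a(h')^{-1}$. Since $b_i=(h')^{-1}ah$, we have
$$
w^2=(ab_i)\,h^{-1}(h')^{-1}\in H.
$$
So $w$ has finite order. That order is odd, because $G$ has no element of order two. Hence $w$ is a power of $w^2$ and lies in $H$. This gives $a\in H$, a contradiction.

By (4), it follows that $ab_i\in Z$. Also $ab_i\notin Hb_i$, since $a\notin H$. The map $a\mapsto ab_i$ is injective, so $|Z'\cap R|\le|Z\setminus R|$. Adding $|Z\cap R|$ to both sides proves the claim.

**Step 3: match $I_2$ into $A_0$.** Process the right cosets of $H$ that contain some $b_i$ with $i\in I_2$, one at a time. Let $R=Hg$ be such a coset, and let $i_1,\dots,i_m$ be the indices in $I_2$ whose terms lie in $R$. Write $b_{i_t}=u_tg$. Then $m\le|I_1|<q$. By (3), the number of unused elements of $A_0$ is at least
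$$
\alpha-(|I_2|-m)\ge r+m.
$$
For $a\in A_0$ the product $ab_{i_t}$ lies in $R$. By the claim, each list
$$
Y_t=\{a\in A_0: a\text{ is unused and }ab_{i_t}\notin Z\cup Z'\}
$$
has at least $m$ elements. Since $H$ is abelian, Lemma 4 matches $i_1,\dots,i_m$ to unused elements of $A_0$, with distinct products in $R\setminus(Z\cup Z')$.

Different right cosets give different products. We now have a partial matching that uses all of $A_1$ and all of $I_1$, and all its products lie outside $H$.

**Step 4: finish inside $H$.** There remain $m$ elements of $A_0$ and $m$ indices in $I_0$, for some $m\le k$. If $k=q$, then $A_1$ or $I_1$ is nonempty, so a pair has already been used. In every case, therefore, $m<q$. Apply Lemma 4 with every list equal to the set of remaining elements. The resulting products are distinct and lie in $H$, so they differ from all earlier products. ∎

## 4. Cauchy–Davenport inequalities give a Latin ordering

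The next proof builds a map face by face, in the manner of the topological Hall theorem of Aharoni and Haxell [1]. We use two standard facts.

* A join of $m$ nonempty finite discrete spaces is $(m-2)$-connected [11, §4.4]. Thus, for $1\le d\le m-1$, every continuous map from $S^{d-1}$ into it extends over the $d$-ball.
* A continuous self-map of a polytope $P$ that sends every face into itself is surjective. Indeed, its restriction to $\partial P$ is homotopic to the identity within $\partial P$, by the straight-line homotopy. If the map missed an interior point, radial projection from that point would make this restriction null-homotopic in $\partial P$, which is impossible. The image is closed, so it is all of $P$.

**Proposition 6.** *Let $B=\{b_1,\dots,b_k\}$ be the set of values of $\mathbf b$. Suppose that*
$$
|XY|\ge|X|+|Y|-1\qquad\text{for all nonempty }X\subseteq A,\ Y\subseteq B. \tag{5}
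$$
*Then $(A,\mathbf b)$ has a Latin ordering.*

*Proof.* Write $\Delta_X$ for the simplex of probability vectors supported on $X$, and put $P=\Delta_A\times\Delta_B$. Identify the vertices of $P$ with the pairs in $A\times B$. The nonempty faces of $P$ are the products $F=\Delta_X\times\Delta_Y$, and $\dim F=|X|+|Y|-2$.

For such a face, let $K_F$ be the geometric simplicial complex whose simplices are the subsets of $X\times Y$ with pairwise distinct products. It is the join of the $|XY|$ nonempty discrete sets
$$
\{(a,b)\in X\times Y:ab=c\},\qquad c\in XY.
$$
By (5), there are at least $\dim F+1$ of these sets. Also $K_{F'}\subseteq K_F$ whenever $F'\subseteq F$.

We construct a continuous map $s:P\to K_P$ with $s(F)\subseteq K_F$ for every face $F$. Send each vertex to itself. If $s$ is defined on all faces of dimension less than $d$, and $F$ has dimension $d$, then $s$ maps the sphere $\partial F$ into $K_F$. By the first fact, it extends over $F$.

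Let $\pi:K_P\to P$ be the map that is affine on simplices and sends each vertex to itself. Then $\pi\circ s$ sends every face of $P$ into itself. By the second fact, $\pi$ is surjective.

Let $\mu_b$ be the multiplicity of $b$ in $\mathbf b$. The point
$$
\big((1/k)_{a\in A},\ (\mu_b/k)_{b\in B}\big)\in P
$$
is therefore a convex combination of vertices with pairwise distinct products. Multiplying the coefficients by $k$ gives a nonnegative real matrix $(t_{ab})$ with row sums $1$ and column sums $\mu_b$. The pairs in its support have distinct products.

We can make this matrix integral without enlarging its support. A row or column that contains a nonintegral entry contains at least two. So the nonintegral entries, if there are any, contain a cycle in the bipartite graph of rows and columns. Alternately add and subtract $\varepsilon$ around this cycle, increasing $\varepsilon$ until an entry first becomes integral. This preserves nonnegativity and all row and column sums. Repeat until every entry is integral.

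The final matrix has a single $1$ in each row and $\mu_b$ ones in column $b$, at pairs with distinct products. It defines a Latin ordering. ∎

## 5. When the inequality fails

We use Hamidoune's method of atoms [8], and give the argument in full.

**Lemma 7.** *Let $X,Y$ be finite nonempty subsets of a group $G$ with $|XY|\le|X|+|Y|-2$. Then there is a nontrivial finite subgroup $H$ for which one of the following holds.*

(i) *The set $Y$ lies in one right coset of $H$, the set $X$ lies in a union of $r\ge1$ left cosets of $H$, and $r|H|\le|X|+|Y|-2$.*

(ii) *One of $Y$ and $Y^{-1}$ lies in a union of $r\ge2$ right cosets of $H$, and $(r-1)|H|\le|Y|-2$.*

*Proof.* The statement is invariant under right translation of $Y$, after conjugating $H$ if necessary in (ii). So assume that $1\in Y$, and put $K=\langle Y\rangle$. Since $|XY|\ge|X|$, we have $|Y|\ge2$, and $K$ is nontrivial.

Split $X$ into its nonempty intersections $X_1,\dots,X_r$ with the left cosets of $K$. The sets $X_iY$ lie in distinct left cosets. If each of them is a whole coset, then $|XY|=r|K|$, and (i) holds with $H=K$. Assume from now on that some $X_iY$ is not a whole coset.

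Call a pair $(W,S)$ *admissible* if $S\in\{Y,Y^{-1}\}$, the set $W\subseteq K$ is finite and nonempty, and $WS\ne K$. For any finite set $W$, write $\partial_SW=|WS|-|W|$. The numbers $\partial_YX_i$ are nonnegative, and their sum is at most $|Y|-2$. A left translate of some $X_i$ therefore gives an admissible pair with boundary at most $|Y|-2$.

Let $\kappa\le|Y|-2$ be the minimum of $\partial_SW$ over all admissible pairs. Choose a pair $(W,S)$ attaining it with $|W|$ as small as possible. After a left translation, we may assume that $1\in W$. We show that $W$ is a subgroup.

First, if $K$ is finite, then
$$
|K|\ge2|W|+\kappa. \tag{6}
$$
To see this, put $W^*=K\setminus WS$. This set is nonempty, and $W^*S^{-1}\subseteq K\setminus W$. So $(W^*,S^{-1})$ is admissible, with boundary at most $|K|-|W|-|W^*|=\kappa$. The choice of $W$ gives $|W^*|\ge|W|$, which is (6).

Now take $g\in W$ and put $W'=gW$. Then $g\in W\cap W'$ and $\partial_SW'=\kappa$. We have
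$$
\partial_S(W\cup W')\ge\kappa.
$$
If $(W\cup W')S\ne K$, this follows from the definition of $\kappa$. Otherwise $K$ is finite, and it follows from (6).

Since $(W\cap W')S\subseteq WS\cap W'S$ and $(W\cup W')S=WS\cup W'S$, we also have
$$
\partial_S(W\cap W')+\partial_S(W\cup W')\le\partial_SW+\partial_SW'=2\kappa.
$$
Thus $\partial_S(W\cap W')\le\kappa$. The pair $(W\cap W',S)$ is admissible, so minimality forces $gW=W$. This holds for every $g\in W$, and hence the finite set $W$ is a subgroup.

It is nontrivial, because $\partial_S\{1\}=|Y|-1>\kappa$. The set $WS$ is a union of right cosets of $W$, including $W$ itself. If $WS=W$, then $S\subseteq W$, so $K=W=WS$, contrary to admissibility. Thus $WS$ consists of $r'\ge2$ right cosets. It contains $S$, and $(r'-1)|W|=\kappa\le|Y|-2$. This is (ii). ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* Replacing $A$ by $x^{-1}A$ and every $b_i$ by $b_iy^{-1}$ does not affect the existence of a Latin ordering.

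First consider the case in which $A=H$ is a subgroup of order $p$ and all $b_i$ lie in $H$. This is the prime case of Hall's theorem. If a Latin ordering exists, then both the $a_i$ and the $a_ib_i$ enumerate the abelian group $H$, so $\prod b_i=1$.

Conversely, suppose that $\prod b_i=1$. Lemma 4 gives distinct $a_1,\dots,a_{p-1}\in H$ with distinct products $a_ib_i$. Let $a_p$ be the remaining element of $H$. Then
$$
\prod_{i=1}^p a_ib_i=\prod_{h\in H}h,
$$
so $a_pb_p$ is the one element of $H$ missing from the first $p-1$ products. Thus, in this case, a Latin ordering exists exactly when $\prod b_i=1$. In particular, (1) always rules out a Latin ordering.

Now suppose that an arbitrary pair $(A,\mathbf b)$ with $k\le p$ has no Latin ordering. By Proposition 6, there are nonempty $X\subseteq A$ and $Y\subseteq\{b_1,\dots,b_k\}$ with $|XY|\le|X|+|Y|-2$. Apply Lemma 7. Its subgroup $H$ satisfies $|H|\ge p$, so $p$ is finite.

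Alternative (ii) would give $p\le|Y|-2<k$, which is impossible. So (i) holds, and
$$
rp\le r|H|\le|X|+|Y|-2\le2p-2.
$$
Hence $r=1$ and $|H|<p^2$. Every prime divisor of $|H|$ is at least $p$, by Cauchy's theorem. So $H$ has prime order $q\ge p\ge k$.

After translating, we may assume that $X,Y\subseteq H$. In the notation of Proposition 5, we then have $\alpha,\beta\ge1$ and
$$
\alpha+\beta\ge|X|+|Y|\ge q+2>k. \tag{7}
$$

If $p\ge3$, then $G$ has no element of order two. Since there is no Latin ordering, Proposition 5 forces $k=q$ and $A\cup\{b_1,\dots,b_k\}\subseteq H$. If $p=2$, then $k\le2$, and (7) forces $\alpha=\beta=k=q=2$, which gives the same conclusion.

Thus $k=q=p$, $A=H$, and every $b_i$ lies in $H$. The first part of the proof gives $\prod b_i\ne1$. Undoing the translations gives (1). ∎

*Proof of Theorem 3.* By Proposition 6, it suffices to verify (5). Suppose that it fails for $X$ and $Y$. Apply Lemma 7 and put $h=|H|\ge2$. The sets $X$, $Y$ and $Y^{-1}$ are sparse.

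In case (i),
$$
rh\le(r+1)\frac{h+1}{2}-2,
$$
which says that $(r-1)(h-1)\le-2$. This is impossible for $r\ge1$.

In case (ii),
$$
(r-1)h\le r\,\frac{h+1}{2}-2,
$$
which says that $(r-2)(h-1)\le-2$. This is impossible for $r\ge2$. ∎

Snevily's statement for nonabelian groups of odd order with $k>p(G)$ is not settled here, apart from the sparse case given by Theorem 3.

## References

1. R. Aharoni and P. Haxell, *Hall's theorem for hypergraphs*, J. Graph Theory 35 (2000), 83–88.
2. N. Alon, *Additive Latin transversals*, Israel J. Math. 117 (2000), 125–130.
3. B. Arsovski, *A proof of Snevily's conjecture*, Israel J. Math. 182 (2011), 505–508.
4. S. Dasgupta, G. Károlyi, O. Serra and B. Szegedy, *Transversals of additive Latin squares*, Israel J. Math. 126 (2001), 17–28.
5. T. Feng, Z.-W. Sun and Q. Xiang, *Exterior algebras and two conjectures on finite abelian groups*, Israel J. Math. 182 (2011), 425–437.
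6. W. D. Gao and D. J. Wang, *Additive Latin transversals and group rings*, Israel J. Math. 140 (2004), 375–380.
7. M. Hall, Jr., *A combinatorial problem on abelian groups*, Proc. Amer. Math. Soc. 3 (1952), 584–587.
8. Y. O. Hamidoune, *On the connectivity of Cayley digraphs*, European J. Combin. 5 (1984), 309–312.
9. Y. Hao and B. Ning, *A proof of the Dasgupta–Károlyi–Serra–Szegedy conjecture*, arXiv:2612.04436 (2026).
10. G. Kós, T. Mészáros and L. Rónyai, *Some extensions of Alon's Nullstellensatz*, arXiv:1103.4768 (2011).
11. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
12. A. Müyesser and A. Pokrovskiy, *A random Hall–Paige conjecture*, arXiv:2204.09666 (2022).
13. H. S. Snevily, *The Cayley addition table of $\mathbb Z_n$*, Amer. Math. Monthly 106 (1999), 584–585.
14. B. Szegedy, *Coverings of abelian groups and vector spaces*, J. Combin. Theory Ser. A 114 (2007), 20–34.
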